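\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Otwo}{\mathcal{O}_2}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{dfn}{Definition}
\newtheorem*{rmk}{Remarks}
\newtheorem*{que}{Questions}

\title{Cantor Spectrum Diagonals in $\mathcal{O}_2$ without Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05}
\keywords{C$^*$-diagonal, Cuntz algebra, CAR algebra}

\begin{document}

\begin{abstract}
We give an elementary proof of Sibbel and Winter's theorem that $\Otwo$ has a C$^*$-diagonal with Cantor spectrum. We also identify their original model with $\Otwo$, for every Cantor minimal system, without using Kirchberg's absorption theorem.
\end{abstract}

\maketitle

\noindent
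The C$^*$-diagonals of Kumjian (\cite{Kum}) and the more general Cartan subalgebras of Renault (\cite{Ren}) allow one to describe a C$^*$-algebra by a twisted \'etale groupoid. Diagonals correspond to groupoids without isotropy, and in purely infinite algebras they are much harder to find. We only need the unital versions of these notions.

\begin{dfn}
A unital abelian sub-C$^*$-algebra $Q$ of a unital C$^*$-algebra $P$ is a \textit{Cartan subalgebra} if
\begin{enumerate}
\item[(1)] it is maximal abelian,
\item[(2)] $P$ is generated by \textit{normalisers}, that is, by elements $m$ which satisfy $mQm^* \cup m^*Qm \subset Q$, and
\item[(3)] $Q$ is the range of a faithful conditional expectation on $P$.
\end{enumerate}
It is a C$^*$-\textit{diagonal} if in addition
\begin{enumerate}
\item[(4)] each character of $Q$ extends to only one state on $P$.
\end{enumerate}
\end{dfn}

By a \textit{Cuntz pair} we mean two isometries $s_1,s_2$ in a non-zero unital C$^*$-algebra with $s_1s_1^*+s_2s_2^*=1$. Cuntz proved in \cite{Cun77} that, up to isomorphism, all such pairs generate the same simple C$^*$-algebra $\Otwo = \mathrm{C}^*(S_1,S_2)$. The range projections of products of $S_1$ and $S_2$ generate a Cartan subalgebra $D_{2^\infty}$, which has Cantor spectrum but violates (4).

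After Hjelmborg had found a diagonal in $\Otwo$ with one-dimensional spectrum (see the account in \cite{SW}), Sibbel and Winter constructed one with Cantor spectrum (\cite{SW}). They recognise their ambient algebra as $\Otwo$ by proving it simple and nuclear and applying Kirchberg's $\Otwo$-absorption theorem. Evington and Sibbel gave a second proof, valid for all $\mathcal{O}_n$ with $n$ finite, by means of K-theory and Kirchberg--Phillips classification (\cite{ES1}). Classification also underlies the recent constructions of diagonals with finite-dimensional spectrum in all UCT Kirchberg algebras (\cite{ES2}, \cite{OY}).

The purpose of this note is to remove that machinery in the case of $\Otwo$. We first prove the existence statement from Cuntz's theorem alone, using a model in which a generating Cuntz pair can be written down. An independent argument then treats the particular inclusions of \cite{SW}. Neither proof involves nuclearity, K-theory or groupoids, and in both the simplicity of the ambient algebra comes for free.\newline

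For a Cuntz pair $s_1,s_2$ and a possibly empty word $\mu$ in the letters $1,2$, of length $|\mu|$, we put $s_\mu = s_{\mu_1}\cdots s_{\mu_{|\mu|}}$. Thus $s_\mu^*s_\nu=0$ unless one of the two words begins with the other. A \textit{symmetry} is a self-adjoint unitary. All tensor products are minimal.\newline

Here are the two models. For the first, regard the CAR algebra as the universal C$^*$-algebra generated by pairwise anticommuting symmetries $c_{k,j}$, where $k\ge1$ and $j\in\Z/2k\Z$. It has commuting automorphisms $c_{k,j}\mapsto c_{k,j+1}$ and $c_{k,j}\mapsto -c_{k,j+1}$, implemented by unitaries $v_1$ and $v_2$ in the crossed product by $\Z^2$. Put $s_i=S_i\otimes v_i$ and write $c_{k,j}$ for $1\otimes c_{k,j}$. Then $s_1,s_2$ is a Cuntz pair with
\begin{equation}\label{rel}
s_1c_{k,j}=c_{k,j+1}s_1, \qquad s_2c_{k,j}=-c_{k,j+1}s_2.
\end{equation}
The elements $z_{k,j}=\sqrt{-1}\,c_{k,j}c_{k,j+k}$ are commuting symmetries, and
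\begin{equation}\label{zrel}
s_iz_{k,j}=z_{k,j+1}s_i, \qquad z_{k,j+k}=-z_{k,j}.
\end{equation}
They also commute with the projections $s_\mu s_\mu^*=S_\mu S_\mu^*\otimes 1$. Letting all indices vary, we obtain an abelian subalgebra
\begin{equation*}
E:=\mathrm{C}^*(s_\mu s_\mu^*,\, z_{k,j}) \subset \mathrm{C}^*(s_1,s_2,c_{k,j})=:A.
\end{equation*}

The second model is that of \cite{SW}. Let $\alpha$ be the automorphism of $\mathcal{C}(X)$ induced by a minimal homeomorphism of a Cantor space $X$, and let $v$ be the canonical unitary of $\mathcal{C}(X)\rtimes_\alpha\Z$. With $\tilde S_i=S_i\otimes v$, set
\begin{equation*}
D:=D_{2^\infty}\otimes\mathcal{C}(X)\subset \mathrm{C}^*(D,\tilde S_1,\tilde S_2)=:B.
\end{equation*}
We write $f$ for $1\otimes f$, so that $\tilde S_if=\alpha(f)\tilde S_i$. Since $\tilde S_\mu\tilde S_\mu^*=S_\mu S_\mu^*\otimes1$, the algebra $B$ is generated by $\mathcal{C}(X)$ and the Cuntz pair $\tilde S_1,\tilde S_2$.

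\begin{thm}
$\Otwo$ contains a C$^*$-diagonal with Cantor spectrum. More precisely:
\begin{enumerate}
\item[(a)] $E\subset A$ is a C$^*$-diagonal with Cantor spectrum, and $A\cong\Otwo$.
\item[(b)] For every Cantor minimal system, $D^{\otimes\infty}\subset B^{\otimes\infty}$ is a C$^*$-diagonal with Cantor spectrum, and $B^{\otimes\infty}\cong\Otwo$.
\end{enumerate}
\end{thm}

Part (b) is the theorem as formulated in \cite{SW}. The two proofs share only the following standard criterion (cf.\ \cite{ABG}, \cite{Kum}).

\begin{lem}\label{criterion}
Let $Q$ be a unital abelian sub-C$^*$-algebra of a simple unital C$^*$-algebra $P$, and let $M$ be a set of partial isometries which normalise $Q$ and span a dense subspace of $P$. Suppose that for each $m\in M\setminus Q$ and each character $\chi$ of $Q$ there are $d,d'\in Q$ with
\begin{equation}\label{free}
md=d'm \quad\text{and}\quad \chi(d)\neq\chi(d').
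\end{equation}
Then $Q$ is a C$^*$-diagonal in $P$.
\end{lem}

\begin{proof}
A state $\omega$ extending $\chi$ has $Q$ in its multiplicative domain, so \eqref{free} gives $\omega(m)\chi(d)=\chi(d')\omega(m)$. Hence $\omega$ vanishes on $M\setminus Q$ and is uniquely determined; call it $\omega_\chi$. In particular, the characters of any abelian sub-C$^*$-algebra containing $Q$ are separated by $Q$, so $Q$ is maximal abelian by the Stone--Weierstrass theorem.

The formula $\Psi(x)(\chi)=\omega_\chi(x)$ defines a positive contraction from $P$ to the bounded functions on the spectrum of $Q$. It fixes $Q$ and annihilates $M\setminus Q$, so it is a conditional expectation onto $Q$. For $m\in M$ the map $d\mapsto m^*dm$ is multiplicative on $Q$, since $mm^*\in Q$. Therefore $\omega_\chi(m^*\,\cdot\,m)$ is either zero or of the form $\omega_{\chi'}$. The closed left ideal $\{x\in P \mid \Psi(x^*x)=0\}$ is thus invariant under right multiplication by $M$. It is then a proper two-sided ideal, hence zero.
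\end{proof}

Note that \eqref{free} can always be met for $m=s_\mu xs_\nu^*$ if $\mu\ne\nu$ have the same length and $s_\mu s_\mu^*, s_\nu s_\nu^*\in Q$. Indeed, $\chi$ vanishes on one of these orthogonal projections, so we may take
\begin{equation}\label{samelength}
(d,d')=(1,s_\mu s_\mu^*) \quad\text{or}\quad (d,d')=(s_\nu s_\nu^*,1).
\end{equation}

The next lemma is the heart of (a). By \eqref{rel}, each $c_{k,j}$ is periodic under the map $x\mapsto s_1xs_1^*-s_2xs_2^*$. We rotate the Cuntz pair so that this periodic motion becomes damped. A geometric series then expresses $c_{k,j}$ in terms of the new pair.

\begin{lem}\label{generate}
$A$ is generated by a Cuntz pair.
\end{lem}

\begin{proof}
By \eqref{rel}, the symmetry $g=s_1s_2^*+s_2s_1^*$ anticommutes with every $c_{k,j}$. Put $b_k=c_{k,0}$. Then $gb_k$ is skew-adjoint with square $-1$, and we define unitaries
\begin{equation*}
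r_k=\exp(2^{-k-1}gb_k), \qquad u=\lim_{n\to\infty}r_1r_2\cdots r_n.
\end{equation*}
The limit exists in norm because $\|r_k-1\|\le2^{-k-1}$. The element $gb_k$ anticommutes with $g$ and $b_k$, and commutes with every $c_{l,j}$ other than $b_k$. So $r_k$ commutes with these $c_{l,j}$, and with $\gamma_k=\cos 2^{-k}$ and $\sigma_k=\sin2^{-k}$ we have
\begin{equation}\label{rot}
r_kb_kr_k^*=r_k^2b_k=\gamma_kb_k+\sigma_kg, \qquad r_k^*gr_k=gr_k^2=\gamma_kg+\sigma_kb_k.
\end{equation}

Consider the Cuntz pair $t_i=u^*s_i$ and let $T=\mathrm{C}^*(t_1,t_2)\subset A$. Then $T$ contains $u^*gu=t_1t_2^*+t_2t_1^*$ and is invariant under the linear contraction
\begin{equation*}
\rho:A\to A,\qquad \rho(x)=t_1xt_1^*-t_2xt_2^*.
\end{equation*}
From \eqref{rel} we get $\rho(c_{k,j})=u^*c_{k,j+1}u$. As $u$ commutes with $c_{k,j}$ for $j\neq0$, this yields
\begin{equation}\label{orbit}
\rho^j(b_k)=c_{k,j} \quad (0\le j<2k), \qquad \rho^{2k}(b_k)=u^*b_ku.
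\end{equation}

We show by induction that $b_k\in T$. Let $k\ge 1$, assume that $b_1,\ldots,b_{k-1}\in T$, and put $H=\operatorname{span}\{g,b_1,\ldots,b_{k-1}\}$. Then $u^*Hu\subset T$ by \eqref{orbit}. Conjugation by $r_l$ fixes $b_k$ for $l\neq k$ and preserves $H$ for $l<k$, so \eqref{rot} gives $ub_ku^*-\gamma_kb_k\in H$. Conjugating by $u^*$, we find
\begin{equation*}
y:=b_k-\gamma_k\rho^{2k}(b_k)\in u^*Hu\subset T.
\end{equation*}
Since $0<\gamma_k<1$, it follows that $b_k=\sum_{n\ge0}\gamma_k^n\rho^{2kn}(y)\in T$.

By \eqref{orbit}, all $c_{k,j}$ now lie in $T$. Repeated use of the second identity in \eqref{rot} shows that $u^*gu-(\prod_k\gamma_k)\,g$ is in the closed span of the $b_k$. As $\sum_k(1-\gamma_k)<\infty$, the product is non-zero, and so $g\in T$. Hence $u\in T$ and $s_i=ut_i\in T$, that is, $T=A$.
\end{proof}

\begin{proof}[Proof of (a)]
By Lemma \ref{generate} and Cuntz's theorem, $A$ is isomorphic to $\Otwo$ and simple. Let $M$ consist of the partial isometries $m=s_\mu cs_\nu^*$, where $c$ is a possibly empty product of distinct $c_{k,j}$. Their span is a dense $^*$-subalgebra of $A$ by \eqref{rel}, and they normalise $E$ because the $s_i$ and the $c_{k,j}$ do. Fix $m\in M\setminus E$ and a character $\chi$ of $E$. In view of \eqref{samelength}, there are two cases in which to check \eqref{free}.

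Suppose that $n=|\mu|-|\nu|\neq0$. Choose a positive multiple $k$ of $n$ so large that no $c_{k,j}$ occurs in $c$. By \eqref{zrel}, $mz_{k,j}=z_{k,j+n}m$ for all $j$. Since $\chi(z_{k,k})=-\chi(z_{k,0})\neq0$ and $n$ divides $k$, there is some $j$ with $\chi(z_{k,j})\neq\chi(z_{k,j+n})$, as required.

Suppose that $\mu=\nu$. As $m\notin E$, the element $c$ is not a scalar multiple of a product of $z$'s. So for some $k$ and $j$, exactly one of $c_{k,j}$ and $c_{k,j+k}$ occurs in $c$. Then $c$ anticommutes with $z_{k,j}$, and we may take $d=-d'=z_{k,j+|\mu|}$.

By Lemma \ref{criterion}, $E$ is a C$^*$-diagonal. It is generated by countably many projections, so its spectrum is a Cantor space unless $E$ has a minimal projection $p$. In that case $pAp$ would commute with $E$ and hence equal $\C p$, which is impossible in a simple, unital, infinite-dimensional C$^*$-algebra.
\end{proof}

This settles the existence statement, and we turn to (b). In the next lemma we also allow $X$ to be a single point. A \textit{covariant triple} $(\pi,t_1,t_2)$ in a unital C$^*$-algebra $C$ consists of a unital $^*$-homomorphism $\pi:\mathcal{C}(X)\to C$ and a Cuntz pair with $t_i\pi(f)=\pi(\alpha(f))t_i$. Its \textit{generators} are the elements $\pi(f)$, $t_i$ and $t_i^*$. Given a second triple $(\pi',t_1',t_2')$, we denote by $x'$ the counterpart of a generator $x$.

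\begin{lem}\label{unique}
Let $(\pi,t_1,t_2)$ and $(\pi',t_1',t_2')$ be covariant triples in $C$. Suppose that for each of them, some Cuntz pair in $C$ commutes with its generators. Then there are unitaries $U_N\in C$ with $U_NxU_N^*\to x'$ for every generator $x$.
\end{lem}

\begin{proof}
We first construct isometries $a_N$ with $x'a_N-a_Nx\to0$. Choose finite-dimensional sub-C$^*$-algebras $F_1\subset F_2\subset\cdots$ with dense union in $\mathcal{C}(X)$, and fix $N$. Let $\mathcal{Q}\subset\mathcal{C}(X)$ be a finite set of non-zero projections with sum $1$ whose span contains $\alpha^{-n}(F_N)$ for $0\le n<N$.

Let $q\in\mathcal{Q}$. By minimality, all half-orbits are dense, so the supports of the projections $\alpha^{-j-2}(q)$, $j\ge N$, cover $X$. By compactness there are projections $p_{q,j}\le\alpha^{-j-2}(q)$ in $\mathcal{C}(X)$, almost all zero, with $\sum_{j\ge N}p_{q,j}=1$. Put
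\begin{equation*}
w_q=\sum_{j\ge N}t_2'(t_1')^jt_2'\,\pi'(p_{q,j}), \qquad w=\sum_{q\in\mathcal{Q}}w_q\pi(q).
\end{equation*}
The isometries $t_2'(t_1')^jt_2'$ have orthogonal ranges, so $w_q$ is an isometry, and covariance gives $\pi'(q)w_q=w_q$. Hence $w$ is an isometry with $\pi'(q)w=w\pi(q)$ for $q\in\mathcal{Q}$. Moreover,
\begin{equation}\label{orth}
w^*t'_\mu w=0 \qquad (1\le|\mu|\le N),
\end{equation}
because the words $21^N$ and $\mu2$ differ in position $|\mu|+1$.

For $y\in C$ define $L(y)=t_1'yt_1^*+t_2'yt_2^*$. Then
\begin{equation}\label{L}
L(y)^*L(z)=\sum_i t_iy^*zt_i^*, \qquad t_i'y=L(y)t_i, \qquad (t_i')^*L(y)=yt_i^*.
\end{equation}
By \eqref{orth} and the first of these identities, $w,L(w),\ldots,L^N(w)$ are isometries with pairwise orthogonal ranges. Therefore
\begin{equation*}
a_N=\frac{1}{\sqrt N}\sum_{n=0}^{N-1}L^n(w)
\end{equation*}
is an isometry with $\|L(a_N)-a_N\|\le2/\sqrt N$. The other two identities in \eqref{L} give $\|x'a_N-a_Nx\|\le2/\sqrt N$ for $x=t_i$ and $x=t_i^*$. By covariance, $\pi'(\alpha^n(q))L^n(w)=L^n(w)\pi(\alpha^n(q))$ for $q\in\mathcal{Q}$, whence $\pi'(f)a_N=a_N\pi(f)$ for $f\in F_N$. So the $a_N$ are as required.

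We now drop the index $N$ and write $\approx$ for equality up to an error which tends to zero with $N\to\infty$. Let $R_1,R_2$ be a Cuntz pair commuting with the generators of the first triple. Then
\begin{equation*}
Y_1=aR_1a^*+1-aa^*, \qquad Y_2=aR_2
\end{equation*}
is a Cuntz pair. As the set of generators is self-adjoint, we have $a^*x'\approx xa^*$ as well as $x'a\approx ax$, and so $x'Y_1\approx Y_1x'$ and $x'Y_2\approx Y_2x$. Exchanging the roles of the triples produces Cuntz pairs $Z_1,Z_2$ with $xZ_1\approx Z_1x$ and $xZ_2\approx Z_2x'$. The unitary $U=Y_1Z_2^*+Y_2Z_1^*$ then satisfies
\begin{equation*}
x'U\approx Y_1x'Z_2^*+Y_2xZ_1^*\approx Ux. \qedhere
\end{equation*}
\end{proof}

Two published results are needed to finish. The first is the isomorphism $\Otwo^{\otimes\infty}\cong\Otwo$ of Elliott and R{\o}rdam (\cite{Ror94}, \cite[Section 5.2]{Ror02}). It is part of the strong self-absorption of $\Otwo$, which is also used in \cite{SW}. The second is Elliott's intertwining argument (\cite[Proposition 2.3.5]{Ror02}): if $Q_0\subset P_0$ is a unital inclusion of separable C$^*$-algebras, and $U_n\in P_0$ are unitaries with $\|U_ny-yU_n\|\to0$ and $\operatorname{dist}(U_nxU_n^*,Q_0)\to0$ for all $y\in Q_0$ and $x\in P_0$, then $P_0\cong Q_0$.

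\begin{lem}\label{iso}
$B^{\otimes\infty}\cong\Otwo$.
\end{lem}

\begin{proof}
Suppose that $P$ and $Q$ are separable unital C$^*$-algebras and that $U_n\in P\otimes Q$ are unitaries with
\begin{equation}\label{move}
\operatorname{dist}(U_n(x\otimes1)U_n^*,\,1\otimes Q)\longrightarrow0
\end{equation}
for all $x$ in a generating set of $P$, and hence for all $x\in P$. Then $P\otimes Q^{\otimes\infty}\cong Q^{\otimes\infty}$. To see this, place $U_n$ in the tensor product of $P$ with the $n$-th copy of $Q$ and apply the intertwining argument to $1\otimes Q^{\otimes\infty}\subset P\otimes Q^{\otimes\infty}$.

For $P=\Otwo$ and $Q=B$, we obtain \eqref{move} by applying Lemma \ref{unique}, with $X$ a point, to the commuting Cuntz pairs $S_i\otimes1$ and $1\otimes\tilde S_i$. Thus $\Otwo\otimes B^{\otimes\infty}\cong B^{\otimes\infty}$.

Now let $P=B$ and $Q=\Otwo$, and identify $D_{2^\infty}\subset Q$ with $\mathcal{C}(X)$. Each non-zero projection in $D_{2^\infty}$ is an orthogonal sum $\sum_{l=1}^kS_{\nu_l}S_{\nu_l}^*$. Since $1$ can also be written as a sum $\sum_{l=1}^kS_{\kappa_l}S_{\kappa_l}^*$ with $k$ terms, the projection is the range projection of an isometry, namely $\sum_lS_{\nu_l}S_{\kappa_l}^*$. So we may choose isometries $V_\mu\in\Otwo$ with $V_\mu V_\mu^*=\alpha(S_\mu S_\mu^*)$. For each $n$, the elements
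\begin{equation*}
T_{i,n}=\sum_{|\mu|=n}V_\mu S_iS_\mu^* \qquad (i=1,2)
\end{equation*}
form a Cuntz pair, and $T_{i,n}f=\alpha(f)T_{i,n}$ for $f\in\operatorname{span}\{S_\mu S_\mu^* \mid |\mu|=n\}$.

We thus have two covariant triples in $C=\ell^\infty(\N,B\otimes\Otwo)/c_0(\N,B\otimes\Otwo)$. The first consists of $f\mapsto f\otimes1$ and the $\tilde S_i\otimes1$, and commutes with the Cuntz pair $1\otimes S_i$. The second consists of $f\mapsto1\otimes f$ and the classes of the sequences $(1\otimes T_{i,n})_n$, and commutes with the Cuntz pair $\tilde S_i\otimes1$. Given $\varepsilon>0$ and finitely many generators of the first triple, Lemma \ref{unique} provides a unitary in $C$ which conjugates them to within less than $\varepsilon$ of their counterparts. Lift it to a sequence of unitaries in $B\otimes\Otwo$. A sufficiently late term conjugates the given generators to within $\varepsilon$ of $1\otimes\Otwo$. By separability this yields \eqref{move}, and as $\Otwo^{\otimes\infty}\cong\Otwo$ we obtain $B\otimes\Otwo\cong\Otwo$. Altogether,
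\begin{equation*}
B^{\otimes\infty}\cong\Otwo\otimes B^{\otimes\infty}\cong\Otwo^{\otimes\infty}\otimes B^{\otimes\infty}\cong(B\otimes\Otwo)^{\otimes\infty}\cong\Otwo^{\otimes\infty}\cong\Otwo. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of (b)]
By Lemma \ref{iso}, $B^{\otimes\infty}$ is isomorphic to $\Otwo$ and hence simple. The partial isometries $m=\tilde S_\mu p\tilde S_\nu^*$, with $p\in\mathcal{C}(X)$ a projection, normalise $D$ and span a dense $^*$-subalgebra of $B$. If $\mu=\nu$, then $m\in D$. If $\mu\neq\nu$ have the same length, \eqref{samelength} applies. If $n=|\mu|-|\nu|\neq0$, then $mf=\alpha^n(f)m$ for $f\in\mathcal{C}(X)$. As there are no periodic points, each character $\chi$ of $D$ admits an $f$ with $\chi(f)\neq\chi(\alpha^n(f))$. So \eqref{free} can be met whenever $m\notin D$.

Let $M$ be the set of elementary tensors $m_1\otimes\cdots\otimes m_k\otimes1\otimes\cdots$ of such elements. If one of them is not in $D^{\otimes\infty}$, then some $m_j$ is not in $D$, and \eqref{free} holds with $d$ and $d'$ chosen in the $j$-th copy of $D$. By Lemma \ref{criterion}, $D^{\otimes\infty}$ is a C$^*$-diagonal. Its spectrum is the Cantor space $(\{1,2\}^\N\times X)^\N$.
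\end{proof}

It remains to record where the ingredients come from and what is left open.

\begin{rmk}
\begin{enumerate}
\item[(i)] Both $A$ and $B$ are twisted tensor products of the kind introduced by Cuntz in \cite{Cun81}, and the idea of removing isotropy by such a twist comes from \cite{SW} and \cite{BCSS}. The signed shift $\rho$ is the map behind Abe and Kawamura's recursive fermion system (\cite{AK}). Anticommutation relations were used earlier, in \cite{BKRS}, to prove the Rokhlin property of the shift on $M_{2^\infty}$. The product of rotations $u$ is modelled on the triangular form of the unilateral shift in a Takenaka--Malmquist basis. We have not found Lemma \ref{generate} or the diagonal $E$ in the literature.

\item[(ii)] The passage from isometries to unitaries in Lemma \ref{unique} is an argument from the proof of Kirchberg's theorem (\cite[Section 1]{KP}), and the use of \eqref{move} goes back to Effros and Rosenberg (\cite{ER}). The saving in (b) comes from two formulas. The one for $T_{i,n}$ replaces the $\Otwo$-embedding theorem. The one for $a_N$, a F{\o}lner average of a type familiar from group actions on Kirchberg algebras (see for instance \cite{GS}), replaces the approximation theory of nuclear maps.

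\item[(iii)] Statement (b) formally implies $\Otwo^{\otimes\infty}\cong\Otwo$, because $B^{\otimes\infty}$ is isomorphic to its own infinite tensor power. Any proof of (b) therefore has to quote or reprove this isomorphism. By (a), the existence of a Cantor spectrum diagonal does not depend on it.
\end{enumerate}
\end{rmk}

\begin{que}
\begin{enumerate}
\item[(i)] Is there a Cantor minimal system for which the pairs $(E\subset A)$ and $(D^{\otimes\infty}\subset B^{\otimes\infty})$ are isomorphic?
\item[(ii)] Does Lemma \ref{generate} have an analogue that produces Cantor spectrum diagonals in $\mathcal{O}_n$, $3\le n<\infty$, without classification?
\end{enumerate}
\end{que}

\end{document}
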